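\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\LC}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\alg}{^{\rm alg}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\rk}{rk}
\begin{document}
\title{Exponential fields as fields of power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exponential field with an exponentially transcendental
element can be embedded in a power series field, with nontrivial induced
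valuation, so that its exponential becomes the Taylor series on the
infinitesimals. This applies to the complex exponential field and to
Zilber's fields. We also prove a nonarchimedean version of Zilber's
quasiminimality conjecture: on the Levi-Civita field over a countable
algebraically closed field, a generic prolongation of the Taylor series
has the Schanuel property, is exponentially-algebraically closed and is
quasiminimal. Both results rest on a triangular normal form for systems
of exponential equations.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $0$. The
\textbf{Levi-Civita field} $K=\LC(k)$ consists of the series
$\sum_{q\in\Q}a_qt^q$ over $k$ that have only finitely many terms below
any given exponent. It is algebraically closed, and complete for its
canonical valuation $v$. We write $\cO$ for the valuation ring and $\m$
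for the valuation ideal. The series $\exp x=\sum x^n/n!$ is an
isomorphism from $\m$ onto $1+\m$.

For ordered power series fields, F.-V.~Kuhlmann, S.~Kuhlmann and
S.~Shelah [K--K--S] found the obstruction to a global exponential. If
$G\ne0$, then an ordered Hahn field with value group $G$ has no order
preserving exponential onto its positive elements that is compatible with
the valuation. The ordered theory therefore works with proper subfields
of Hahn fields, as in the embedding theorem of J.-P.~Ressayre [R] and the
constructions in [D--M--M] and [K--S]. Without an ordering, existence is
no problem, because $K^\times$ is divisible. The questions are then which
exponential fields can be represented by power series, and whether a
power series field can behave as well as the complex exponential field is
expected to. We address both.

An \textbf{exponential field} is a field $F$ of characteristic $0$ with a
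homomorphism $\exp_F\colon(F,+)\to F^\times$. An \textbf{analytic
exponential} on $K$ is a homomorphism $E\colon(K,+)\to K^\times$ with
\[E(x)=\exp x\ \mbox{ for }x\in\m\,,\qquad E(\cO)\subseteq\cO^\times .\]
Such an $E$ is given by a convergent power series near every point, and
it induces an exponential on the residue field. We denote by $\ecl$ the
exponential algebraic closure (see Section~\ref{sectprel}).

\begin{theorem}\label{embed}
Let $F$ be an exponential field, $C\subseteq F$ and
$a\in F\setminus\ecl(C)$. Then there are an algebraically closed field
$k$, an analytic exponential $E$ on $\LC(k)$ and a field embedding
$\varphi\colon F\to\LC(k)$ such that
\[\varphi\circ\exp_F=E\circ\varphi\,,\qquad
\varphi(\ecl(C))\subseteq k\,,\qquad v(\varphi a)>0\,.\]
\end{theorem}

In $\R$ and $\C$, the set $\ecl(\emptyset)$ is countable. So $\C$ carries
a nontrivial ultrametric absolute value in which $\sum x^n/n!$ converges
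to the usual $e^x$ whenever $|x|<1$. No transcendence conjecture is
needed for this. The same conclusion holds for the uncountable
pseudo-exponential fields of B.~Zilber [Z], which are constructed by
amalgamation and come with no topology. We shall deduce
Theorem~\ref{embed} from Theorem~\ref{chev}, an exponential counterpart
of Chevalley's extension theorem for valuations. The corresponding
statement for derivations is due to J.~Kirby [K1].

Zilber conjectured that the complex exponential field is
\textbf{quasiminimal}: every subset definable with parameters is
countable or cocountable. M.~Bays and J.~Kirby [B--K] reduced this to the
solvability of systems of exponential equations. Let
$V\subseteq\Ga^n\times\Gm^n$ be an irreducible variety over an
algebraically closed field $H$, with generic point $(x,y)$. It is
\textbf{additively free} if $x_1,\ldots,x_n$ are $\Q$-linearly
independent modulo $H$. It is \textbf{rotund} if for all linearly
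independent $m_1,\ldots,m_r\in\Z^n$, the $2r$ elements $m_i\cdot x$ and
$y^{m_i}$ have transcendence degree at least $r$ over $H$.
Quasiminimality has been proved for the complex exponential blurred by a
dense countable group [K2], for complex powers [G--K], and for Liouville
functions [DT]. Blurred $p$-adic uniformizations are considered in
[E--V]. Our second result concerns an unblurred exponential on a complete
field. For countable $k$, the analytic exponentials on $\LC(k)$ form a
Polish space under pointwise convergence.

\begin{theorem}\label{generic}
Let $k$ be countable and $K=\LC(k)$. Every analytic exponential $E$ on
$K$ outside a meagre set has the following properties.
\begin{enumerate}
\item[(a)] $E(\cO)=\cO^\times$ and $E(K)=K^\times$.
\item[(b)] If $x_1,\ldots,x_n\in K$ are $\Q$-linearly independent, then
the field $\Q(x_1,\ldots,x_n,Ex_1,\ldots,Ex_n)$ has transcendence degree
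at least $n$.
\item[(c)] If $V\subseteq\Ga^n\times\Gm^n$ is an additively free rotund
variety over $K$ of dimension $n$, then the points $(x,Ex)$ of $V$ are
Zariski dense in $V$.
\item[(d)] $(K,+,\cdot,E)$ is quasiminimal.
\end{enumerate}
\end{theorem}

In particular, the valuation is not definable from such an $E$.
Theorem~\ref{generic} does not settle Zilber's conjecture for $\C$; see
Remark~\ref{limits} for its limits.

The two theorems share one difficulty. To put a point of $V$ on the graph
of an analytic exponential, we would like to choose the point first and
define the exponential afterwards. But an equation such as $x_1x_2=t$
forces one coordinate into $\m$. Its exponential is then prescribed, and
this may force further linear combinations of the $x_i$ into $\m$. The
following normal form shows that these constraints can be met one after
the other. For a $\Q$-subspace $Q$ of a field $\Omega\supseteq H$ and
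$\lambda=\sum c_i\otimes x_i\in H\otimes_\Q Q$, we write $[\lambda]$ for
the element $\sum c_ix_i$ of $\Omega$.

\begin{theorem}\label{triang}
Let $H\subseteq\Omega$ be algebraically closed fields of characteristic
$0$, let $X\subseteq\Omega$ be a finite-dimensional $\Q$-subspace, and
let $e\colon X\to\Omega^\times$ be a homomorphism such that
$\td(Y\cup eY/H)\ge\dim Y$ for all subspaces $Y\subseteq X$. Then there
are a decomposition $X=Q_1\oplus\cdots\oplus Q_h$ and $H$-subspaces
$\Lambda_j\subseteq H\otimes Q_j$ with the following property. Put
$Q_j=\Lambda_j=0$ for all other $j$, and
\[X_j=\bigoplus_{i\le j}Q_i\,,\qquad H_j=H(X_j\cup eX_{j-1})\alg .\]
Let $0\le j\le h$, let $\lambda_1,\ldots,\lambda_d$ be a basis of
$\Lambda_{j+1}$, and let $u_1,\ldots,u_s\in Q_j$ have $H$-linearly
independent images in $(H\otimes Q_j)/\Lambda_j$. Then
\[[\lambda_1],\ldots,[\lambda_d],\ e(u_1),\ldots,e(u_s)\]
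are algebraically independent over $H_j$.
\end{theorem}

We find the decomposition by minimizing a weight over filtrations. This
device is modelled on the duality theorems for the degree of a
determinant, which go back to Jacobi's bound; see H.~Hirai [H] for a
version with filtrations of vector spaces.

\section{Preliminaries on exponentials and derivations}\label{sectprel}
All fields have characteristic $0$, and the coefficient fields $k,k'$ are
algebraically closed. Unless we say otherwise, ``subspace'' means
$\Q$-subspace.

\begin{lemma}\label{prolong}
Let $D\supseteq\m$ be an additive subgroup of $K=\LC(k)$. Every
homomorphism $D\to K^\times$ that equals $\exp$ on $\m$ and maps
$D\cap\cO$ into $\cO^\times$ extends to an analytic exponential.
\end{lemma}
\begin{proof}
Since $\cO^\times$ is divisible, the restriction to $D\cap\cO$ extends to
a homomorphism $\cO\to\cO^\times$. Together with the given map, this
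defines a homomorphism on $D+\cO$. It extends to $K$ since $K^\times$ is
divisible.
\end{proof}

Let $\Delta$ be a set of derivations of a field, with field of constants
$C$. For a finite set $Z$ of field elements, $\rk_\Delta Z$ is the rank
of the matrix $(\partial z)_{\partial\in\Delta,\,z\in Z}$. Suppose that
$x_1,\ldots,x_n$ are $\Q$-linearly independent modulo $C$, and that
$y_i\ne0$ and $\partial y_i=y_i\,\partial x_i$ for all
$\partial\in\Delta$. Then
\begin{equation}\label{ax}
\td(Z/C)\ \ge\ n+\rk_\Delta Z
\end{equation}
for every finite $Z$ containing all $x_i$ and $y_i$. If $Z$ has no other
elements, this is Ax's theorem [A, Theorem~3]. The general case follows,
because an element algebraic over $C(Z)$ does not raise the rank.

The next lemma is a known consequence of Ax's theorem (cf.\ [K1], [K2]).

\begin{lemma}\label{forms}
On a rotund variety $V\subseteq\Ga^n\times\Gm^n$, the $n$ forms
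$\theta_i=dy_i/y_i-dx_i$ are linearly independent at every point of some
dense open set of smooth points.
\end{lemma}
\begin{proof}
Let $V$ be defined over $H$. Let $\Delta$ be the space of $H$-derivations
of $H(V)$ annihilated by all $\theta_i$, and $C$ its field of constants.
After a change of coordinates in ${\rm GL}_n(\Z)$, we may assume that
$x_1,\ldots,x_r\in C$ and that the other $x_i$ are independent modulo
$C$. Then $y_1,\ldots,y_r\in C$, so $\td(C/H)\ge r$ by rotundity. By
(\ref{ax}), $\td(H(V)/C)\ge n-r+\dim\Delta$. Hence
$\dim\Delta\le\dim V-n$, which is the assertion.
\end{proof}

Let $D$ be a subspace of a field $\Omega$ and $e\colon D\to\Omega^\times$
a homomorphism. A subspace $B\subseteq D$ is \textbf{strong} if
\[\delta(Y/B):=\td(Y\cup eY/\Q(B\cup eB))-\dim Y\ \ge\ 0\]
for all finite-dimensional $Y\subseteq D$ with $Y\cap B=0$. The union of
a chain of strong subspaces is strong. If $B$ is strong and $x\in D$,
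then $x$ lies in a strong subspace $B\oplus X$ with $X$
finite-dimensional: choose $X$ with $x\in B\oplus X$ and $\delta(X/B)$
minimal.

For $C\subseteq\Omega$, the set $\ecl(C)$ consists of the coordinates of
the nonsingular zeros of systems of $n$ exponential polynomials in $n$
variables with parameters in $C$, for all $n$. It is a relatively
algebraically closed subfield, closed under $e$. We use three published
results.
\begin{enumerate}
\item[(I)] [K1, Theorem~1.1] The operator $\ecl$ is a pregeometry.
Further, $\ecl(C)$ is the common kernel of all derivations $\partial$ of
$\Omega$ that vanish on $C$ and satisfy $\partial e(x)=e(x)\partial x$
for $x\in D$.
\item[(II)] [K1, Theorem~1.2] In an exponential field,
$\delta(Y/\ecl(C))\ge1$ for every finite-dimensional subspace $Y\ne0$
with $Y\cap\ecl(C)=0$.
\item[(III)] [B--K, Corollary~11.7] (see also [K2, Section~4]) Let $F$ be
an algebraically closed exponential field with surjective exponential, in
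which finite sets have countable closure under $\ecl$. Suppose that for
all $n$, every additively free rotund $V\subseteq\Ga^n\times\Gm^n$ of
dimension $n$ meets the graph of the exponential. Then $F$ is
quasiminimal.
\end{enumerate}
No assumption on the kernel is made in (III).

Now let $k\subseteq k'$, $K=\LC(k)$ and $K'=\LC(k')$, with valuation ring
$\cO'$ and valuation ideal $\m'$. We fix a $k$-linear complement $k''$ of
$k$ in $k'$. Splitting the coefficients, we write each $x\in K'$ as
\[x=x^\flat+x^\sharp,\]
where $x^\flat\in K$ and $x^\sharp$ has its coefficients in $k''$. Both
parts have value at least $vx$. Let $\Xi$ be a transcendence basis of
$k'|k$. The derivations $\partial/\partial\xi$, $\xi\in\Xi$, act on $K'$
coefficientwise. Their field of constants is $K$, and they satisfy
$\partial\exp x=\exp x\cdot\partial x$ on $\m'$.

\section{Filtrations of exponential systems}\label{sectfilt}
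\noindent\textbf{Proof of Theorem~\ref{triang}:}\ \
Consider all increasing chains $(X_j)_{j\in\Z}$ of subspaces with $X_j=X$
for $j\ge0$ and $X_j=0$ for $j\ll0$. Define $H_j$ as in the theorem, and
give the chain the weight
\[\sum_{j\le0}\bigl(\td(H_j/H)-\dim X_{j-1}\bigr).\]
Almost all terms are zero. Every term is nonnegative, since $H_j$
contains $X_{j-1}\cup eX_{j-1}$. We fix a chain of least weight. If
$X_{j-1}\subseteq Y_j\subseteq X_j$ for all $j$, then $X'_j=Y_{j+1}$
defines another such chain. Comparing the two weights, we obtain
\begin{equation}\label{graded}
\sum_j\td(Y_{j+1}\cup eY_j/H_j)\ \ge\ \sum_j\dim(Y_j/X_{j-1})\,.
\end{equation}

Shift the indices so that $X_0=0$ and $X_h=X$. Choose a complement $Q_j$
of $X_{j-1}$ in $X_j$ and a basis $x_j$ of $Q_j$. Thus $x_j$ is a tuple,
say of length $r_j$, with $r_0=r_{h+1}=0$. Put $y_j=e(x_j)$ and
$n=\dim X$, and use these bases to identify $X$ with $\Q^n$. For
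$0\le j\le h$, let
\[V_j\subseteq\Ga^{r_{j+1}}\times\Gm^{r_j}\]
be the locus of $(x_{j+1},y_j)$ over $H_j$. We regard all $V_j$ as
varieties over $\Omega$. Their product $P$ is an irreducible subvariety
of $\Ga^n\times\Gm^n$.

We claim that $P$ is rotund. Let $(x',y')$ be a generic point of $P$ over
$\Omega$, and let $\Omega_j$ be generated over $\Omega$ by its components
in $V_0,\ldots,V_{j-1}$. Given a subspace $Y\subseteq X$, put
$Y_j=(Y\cap X_j)+X_{j-1}$. The elements
\[m\cdot x'\quad(m\in Y\cap X_{j+1}\cap\Z^n),\qquad
(y')^m\quad(m\in Y\cap X_j\cap\Z^n)\]
lie in $\Omega_{j+1}$. Their transcendence degree over $\Omega_j$ equals
$\td(Y_{j+1}\cup eY_j/H_j)$. Indeed, both numbers are the dimension of
the image of $V_j$ under the map given by the $Q_{j+1}$-components,
respectively the $Q_j$-components, of these $m$. Sum over $j$ and apply
(\ref{graded}), whose right side is now $\dim Y$. This proves the claim.

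Next we pass to tangent spaces defined over $H$. Let $Z_j$ be the locus
over $H$ of $(x_1,\ldots,x_j,y_1,\ldots,y_{j-1})$, and
$\pi_j\colon Z_{j+1}\to Z_j$ the projection. Let $U_j$ be the dense open
set of smooth points of $Z_{j+1}$ that lie over smooth points of $Z_j$
and at which $d\pi_j$ is onto. For $p\in U_j$, let $T_j(p)$ be the kernel
of $d\pi_j$ at $p$. We write its vectors as pairs $(a,b)$ in the
coordinates $a=dx_{j+1}$, $b=dy_j/y_j$. For $(p_j)\in\prod_jU_j$,
consider the linear map
\begin{equation}\label{diff}
\bigoplus_{j=0}^hT_j(p_j)\longrightarrow\Omega^n,\qquad
(a_j,b_j)_{0\le j\le h}\longmapsto(b_j-a_{j-1})_{1\le j\le h}\,.
\end{equation}
Its surjectivity is an open condition on $\prod_jU_j$, defined over $H$.
The variety $V_j$ lies in a fibre of $\pi_j$ and meets $U_j$. On the
tangent spaces of $P$, the map (\ref{diff}) is given by the forms
$\theta_i$. So by Lemma~\ref{forms} the condition holds somewhere, and
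hence it holds at an $H$-rational point $(p_j)$. We fix such a point, and
let $T_j\subseteq H^{r_{j+1}}\oplus H^{r_j}$ be the space of $H$-rational
vectors of $T_j(p_j)$.

Define $H$-subspaces $N_j\subseteq H^{r_j}$ by descending induction:
\[N_{h+1}=0,\qquad
N_j=\{b\mid(a,b)\in T_j\mbox{ for some }a\in N_{j+1}\}.\]
We show that $(a,b)\mapsto a$ maps $T_j$ onto $H^{r_{j+1}}/N_{j+1}$. This
is trivial for $j=h$. Let $j<h$ and $c\in H^{r_{j+1}}$. By the
surjectivity of (\ref{diff}), there are $(a_i,b_i)\in T_i$ with
$b_i=a_{i-1}$ for $i>j+1$ and $a_j=c+b_{j+1}$. Starting from $a_h=0$, we
find successively that $b_i\in N_i$ for $i=h,\ldots,j+1$. Thus
$a_j\equiv c$ modulo $N_{j+1}$.

Identify $H\otimes Q_j$ with the dual of $H^{r_j}$, and let $\Lambda_j$
be the annihilator of $N_j$. Take $\lambda_l$ and $u_i$ as in the
theorem. We may replace the $u_i$ by multiples and so assume that they
have integer coordinates. They are independent as linear forms on $N_j$.
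By the preceding paragraph and the definition of $N_j$, the map
\[T_j\to H^{d+s},\qquad(a,b)\mapsto
(\lambda_1(a),\ldots,\lambda_d(a),u_1(b),\ldots,u_s(b))\]
is onto. Hence the morphism $Z_{j+1}\to Z_j\times\Ga^d\times\Gm^s$ with
components $\pi_j$, $\lambda_l(x_{j+1})$ and $y_j^{u_i}$ has surjective
differential at $p_j$. It is therefore dominant. Since $H_j$ is the
algebraic closure of the function field of $Z_j$, this is the asserted
independence. \qed

\section{Embeddings in power series fields}\label{sectemb}
We now prove the extension theorem behind Theorem~\ref{embed}.

\begin{theorem}\label{chev}
Let $E$ be an analytic exponential on $K=\LC(k)$. Let $\Omega$ be an
extension field of $K$, let $D$ be a subspace with
$K\subseteq D\subseteq\Omega$, and let $e\colon D\to\Omega^\times$ be a
homomorphism extending $E$. Suppose that $K$ is strong. Then there are
$k'\supseteq k$, an analytic exponential $E'$ on $K'=\LC(k')$ and a
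$K$-embedding $\varphi\colon\Omega\to K'$ with
$E'\circ\varphi=\varphi\circ e$ on $D$.

Suppose in addition that $a\in D$, that $a$ and $e(a)$ are algebraically
independent over $K$, and that $K+\Q a$ is strong. Then we can achieve
$\varphi a\in\m'$.
\end{theorem}

We may assume that $\Omega$ is algebraically closed. Choose $k'$ with a
transcendence basis $\Xi$ over $k$ such that $|\Xi|>|\Omega|$. We
consider triples $(B,H,\varphi)$, where $B$ is a subspace with
$K\subseteq B\subseteq D$, where $H\supseteq B$ is an algebraically
closed subfield of $\Omega$, and where $\varphi\colon H\to K'$ is a
$K$-embedding. For $x\in H$, we abbreviate $(\varphi x)^\flat$ and
$(\varphi x)^\sharp$ to $x^\flat$ and $x^\sharp$. The triple is
\textbf{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] If $x\in B$ and $x^\sharp\in\cO'$, then $e(x)\in H$, and
$\varphi e(x)/E(x^\flat)$ is a unit of $\cO'$. If $x^\sharp\in\m'$, then
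this unit is $\exp x^\sharp$.
\item[(A2)] Every finite subset of $\varphi H$ lies in a subfield of
$\varphi H$ of the form $G=K(\Xi_0\cup\exp S)\alg$, with finite sets
$\Xi_0\subseteq\Xi$ and $S\subseteq G\cap B^\sharp\cap\m'$.
\end{enumerate}
The triple $(K,K,{\rm id})$ is admissible, and so is the union of a chain
of admissible triples.

Given a triple, there is $\Xi_1\subseteq\Xi$ with $|\Xi_1|\le|\Omega|$
such that $\varphi H\subseteq K_1:=\LC(k_1)$, where $k_1=k(\Xi_1)\alg$.
We call the elements of $\Xi\setminus\Xi_1$ \textbf{new}. A comparison of
coefficients shows that they are algebraically independent over $K_1$.
The next lemma is then immediate; for (A2), one adds the $\xi_i$ to
$\Xi_0$.

\begin{lemma}\label{move1}
Let $(B,H,\varphi)$ be admissible, let $z_1,\ldots,z_d\in\Omega$ be
algebraically independent over $H$, and let $c_1,\ldots,c_d\in K^\times$.
Let $\xi_1,\ldots,\xi_d$ be distinct new elements. Then $\varphi$ extends
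to $H'=H(z_1,\ldots,z_d)\alg$ with $\varphi z_i=c_i\xi_i$, and
$(B,H',\varphi)$ is admissible.
\end{lemma}

\begin{lemma}\label{move2}
Let $(B,H,\varphi)$ be admissible, and let $B'\subseteq D\cap H$ be a
subspace containing $B$ with finite codimension. Suppose that
$e(u_1),\ldots,e(u_s)$ are algebraically independent over $H$ whenever
$u_1,\ldots,u_s\in B'$ are linearly independent modulo $B$ and all
$u_i^\sharp$ lie in $\cO'$. Then $\varphi$ extends to an admissible
triple $(B',H',\varphi)$, where $H'=H(e(u_1),\ldots,e(u_s))\alg$ for one
such tuple.
\end{lemma}
\begin{proof}
Choose $u_1,\ldots,u_q\in B'$ with $u_i^\sharp\in\m'$, linearly
independent modulo $B$, with $q$ maximal. Extend them to a maximal tuple
$u_1,\ldots,u_s$ as in the statement.

First we show that $\exp u_1^\sharp,\ldots,\exp u_q^\sharp$ are
algebraically independent over $\varphi H$. The elements
$u_i^\sharp=\varphi u_i-u_i^\flat$ lie in $\varphi H$. So it suffices to
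prove independence over each field $G=K(\Xi_0\cup\exp S)\alg$ as in (A2)
that contains them. We may assume that $S$ is $\Q$-linearly independent.
Then $S\cup\{u_1^\sharp,\ldots,u_q^\sharp\}$ is linearly independent
modulo $K$, because the $u_i$ are independent modulo $B\supseteq K$.
Apply (\ref{ax}) with the derivations $\partial/\partial\xi$, and with a
set $Z$ containing $\Xi_0$. This gives
\[\td(G(\exp u_1^\sharp,\ldots,\exp u_q^\sharp)/K)\ \ge\
|S|+q+|\Xi_0|\ \ge\ q+\td(G/K),\]
as required.

The elements $\exp u_i^\sharp$ with $i\le q$ lie in $K_1$. For $i>q$,
take distinct new elements $\eta_i$ and homomorphisms $r\mapsto\eta_i^r$
from $\Q$ to $(k')^\times$ sending $1$ to $\eta_i$. For $r\in\Q$, put
\[\varphi e(ru_i)=\begin{cases}
E(ru_i^\flat)\exp(ru_i^\sharp)&\mbox{if }i\le q,\\
E(ru_i^\flat)\,\eta_i^r&\mbox{if }i>q.\end{cases}\]
For each $N\ge1$, the $e(u_i/N)$ are algebraically independent over $H$,
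and their proposed images are algebraically independent over $\varphi H$.
So these formulas define a field embedding, which we extend to $H'$.

Every $x\in B'$ with $x^\sharp\in\cO'$ has the form $b+\sum r_iu_i$ with
$b\in B$ and $b^\sharp\in\cO'$. If $x^\sharp\in\m'$, then $r_i=0$ for
$i>q$ and $b^\sharp\in\m'$. This gives (A1). For (A2), add
$u_1^\sharp,\ldots,u_q^\sharp$ to $S$ and the $\eta_i$ to $\Xi_0$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{chev}:}\ \
Call an admissible triple \textbf{closed} if $B$ is strong and
$H=\Q(B\cup eB)\alg$. We start from the closed triple $(K,K,{\rm id})$.
If $a$ is given, we first send it to $t\xi$ by Lemma~\ref{move1}, and
then apply Lemma~\ref{move2} to $B'=K+\Q a$. The result is again a closed
triple.

Let $(B,H,\varphi)$ be closed, and let $B\oplus X\subseteq D$ be strong,
with $X$ finite-dimensional. We shall extend the triple to a closed one
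with first entry $B\oplus X$. As $B$ is strong, Theorem~\ref{triang}
applies to $H$ and $X$, and we use its notation. By induction on
$j=0,\ldots,h+1$, we construct admissible triples
$(B+X_{j-1},H_j,\varphi)$ with the following property.
\begin{enumerate}
\item[$(*_j)$] If $u_1,\ldots,u_s\in B+X_j$ are linearly independent
modulo $B+X_{j-1}$ and all $u_i^\sharp$ lie in $\cO'$, then their
$Q_j$-components $\bar u_i$ are $H$-linearly independent modulo
$\Lambda_j$.
\end{enumerate}
For $j=0$ there is nothing to do. Suppose that the triple has been
constructed for some $j\le h$. Choose a basis
$\lambda_1,\ldots,\lambda_d$ of $\Lambda_{j+1}$. After multiplication by
a power of $t$, the coordinates of each $\lambda_l$ with respect to a
basis of $Q_{j+1}$ are sent into $\cO'$ by $\varphi$. For $u_i$ as in
$(*_j)$, we have $e(u_i-\bar u_i)\in H_j$. So by Theorem~\ref{triang},
the $[\lambda_l]$ and the $e(u_i)$ together are algebraically independent
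over $H_j$. We can therefore extend $\varphi$ in three steps. First apply
Lemma~\ref{move2} with $B'=B+X_j$. Then use Lemma~\ref{move1} to put
\[\varphi[\lambda_l]=\xi_l/t\qquad(1\le l\le d)\]
with distinct new $\xi_l$. Finally, apply Lemma~\ref{move1} to a
transcendence basis of $H_{j+1}$ over the field obtained so far.

Suppose that $(*_{j+1})$ fails for $u_1,\ldots,u_s$. Then
\[\sum_ic_i\otimes\bar u_i=\sum_lb_l\lambda_l\]
with $c_i,b_l\in H$ and not all $c_i$ zero. The $\bar u_i$ are
$\Q$-linearly independent, so not all $b_l$ are zero. We may assume that
$\min_lv(\varphi b_l)=0$. The $c_i$ are $\Q$-linear combinations of the
coordinates of the right side, so $\varphi c_i\in\cO'$. Let
$K_1=\LC(k_1)\supseteq\varphi H_j$ be the field with respect to which the
$\xi_l$ were new. Since $u_i-\bar u_i\in H_j$ and $\varphi u_i\in K+\cO'$,
we obtain
\[\sum_l\varphi(b_l)\,\xi_l/t\ =\ \sum_i\varphi(c_i)\varphi(\bar u_i)\
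\in\ K_1+\cO'.\]
The coefficient of $t^{-1}$ on the left is a nontrivial $k_1$-linear
combination of the $\xi_l$, and on the right it lies in $k_1$. This
contradiction completes the induction. The triple for $j=h+1$ is the
desired closed triple.

By transfinite induction, we reach a closed triple with first entry $D$.
Extend $\varphi$ to $\Omega$. Let $x\in D$. By (A1), $\varphi e(x)$ is a
unit if $\varphi x\in\cO'$, and it equals
$\exp x^\flat\exp x^\sharp=\exp\varphi x$ if $\varphi x\in\m'$. Hence
\[\varphi x+\varepsilon\ \longmapsto\ \varphi e(x)\exp\varepsilon\]
is a well defined homomorphism on $\varphi D+\m'$, and
Lemma~\ref{prolong} extends it to the required $E'$. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{embed}:}\ \
Put $F_0=\ecl(C)$ and $K=\LC(F_0\alg)$. By Lemma~\ref{prolong}, applied
to $F_0+\m$, there is an analytic exponential $E$ on $K$ that agrees with
$\exp_F$ on $F_0$. Place $K$ and $F$ in a common field $\Omega$ so that
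they are algebraically disjoint over $F_0$. As $F_0$ is relatively
algebraically closed in $F$, we have $K\cap F=F_0$. So $E$ and $\exp_F$
combine to a homomorphism $e$ on $D=K+F$.

Every subspace of $D$ agrees modulo $K$ with a subspace of $F$. By (II)
and algebraic disjointness, $\delta(Y/K)\ge1$ for all finite-dimensional
$Y\ne0$ with $Y\cap K=0$. Thus $K$ is strong and $\delta(\Q a/K)=1$. It
follows that $a$ and $e(a)$ are algebraically independent over $K$, and
that $K+\Q a$ is strong. Now apply Theorem~\ref{chev} and restrict
$\varphi$ to $F$. \qed

\begin{remark}
Theorem~\ref{chev} fails if $K$ is not assumed to be strong. Let $x$ be
transcendental over $K$, and let $e(x)=e(t/x)=2$. Every $K$-embedding in
a Levi-Civita field sends $x$ or $t/x$ into the valuation ideal, where no
analytic exponential takes the value $2$.
\end{remark}

\section{Generic exponentials and quasiminimality}\label{sectgen}
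From now on, $k$ is countable and $K=\LC(k)$. We have $K=A\oplus\m$,
where $A$ is the countable space of series with exponents $\le0$.
Restriction to $A$ identifies the set $\mathcal E$ of analytic
exponentials with a nonempty closed subset of $(K^\times)^A$. Every
neighbourhood of $E_0\in\mathcal E$ contains all $E\in\mathcal E$ that
agree with $E_0$ on a suitable finite-dimensional subspace of $A$.

Part (c) of Theorem~\ref{generic} concerns continuum many varieties,
while Baire's theorem allows only countably many requirements. So we must
solve all systems in a ball at once, and its radius must not shrink as
$E$ approaches $E_0$. To this end, we find a single solution over $k'$
and specialize its coefficients to $k$.

\begin{lemma}\label{spec}
Let $R$ be an integral domain, finitely generated over $k$, and let
$1,\gamma_1,\ldots,\gamma_p\in R$ be linearly independent over $k$. For
every finitely generated subfield $k_0$ of $k$, there is a $k$-algebra
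homomorphism $\sigma\colon R\to k$ such that
$1,\sigma\gamma_1,\ldots,\sigma\gamma_p$ are linearly independent over
$k_0$.
\end{lemma}
\begin{proof}
By Noether normalization, $R$ is finite over a polynomial ring
$k[\tau_1,\ldots,\tau_d]$. There is a polynomial $\Phi$ over $k$ such
that $\gamma_c=c_0+\sum c_i\gamma_i$ has norm $\Phi(c,\tau)$ for all
$c\in k^{p+1}$. Enlarge $k_0$ by the coefficients of $\Phi$. Choose
$\sigma\tau_i\in k$ of degree greater than $\deg\Phi$ over
$k_0(\sigma\tau_1,\ldots,\sigma\tau_{i-1})$; suitable roots of unity will
do. Extend $\sigma$ to $R$ by integrality. For $0\ne c\in k_0^{p+1}$, the
polynomial $\Phi(c,\tau)\in k_0[\tau]$ is nonzero, so it does not vanish
at $\sigma\tau$. It is a multiple of $\gamma_c$ in $R$, and hence
$\sigma\gamma_c\ne0$.
\end{proof}

A \textbf{system} is a tuple $P=(f_1,\ldots,f_n,g)$ of polynomials over
$K$ in variables $X_1,\ldots,X_n,Y_1,\ldots,Y_n$. We say that $E$
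\textbf{solves} $P$ if there is $a\in K^n$ with $f_i(a,Ea)=0$ for all $i$
and $g(a,Ea)\ne0$. Put
\[J=\det\Bigl(\frac{\partial f_i}{\partial X_j}
+Y_j\frac{\partial f_i}{\partial Y_j}\Bigr).\]
A pair $(a,b)$ of $n$-tuples is a \textbf{$(c,N)$-zero} of $P$ if the
coefficients of $P$ and the entries of $a$ and $b$ have value $\ge-c$,
and
\[vg(a,b)\le c,\qquad vJ(a,b)\le c,\qquad vf_i(a,b)>N\ \mbox{ for all }i.\]
Given $n$, a positive integer $c$ and a bound $\ell$ for the degrees,
there are integers $N$ and $M$ with the following two properties.
\begin{enumerate}
\item[(H1)] If $E\in\mathcal E$, $a\in K^n$ and $(a,Ea)$ is a
$(c,N)$-zero of $P$, then $E$ solves $P$.
\item[(H2)] A $(c,N)$-zero remains one if the coefficients of $P$ and the
entries of $a$ and $b$ are changed by elements of value $>M$.
\end{enumerate}
Indeed, after multiplication by $t^{c(\ell+1)}$, the power series
$f_i(a+Z,b\exp Z)$ and $g(a+Z,b\exp Z)$ have coefficients in $\cO$. The
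Jacobian determinant of the first $n$ of them at $Z=0$ has value at most
$c+nc(\ell+1)$. So (H1) holds for large $N$ by Hensel's lemma, and (H2)
is clear for large $M$.

By a \textbf{ball} we mean the set of all systems, with given $n$ and
$\ell$, whose coefficients differ from those of a given system by
elements of value $>M$, for some integer $M$. There are only countably
many balls. For a ball $\cB$, let $W(\cB)$ be the interior of the set of
all $E\in\mathcal E$ that solve every system in $\cB$.

Let $V$ be as in Theorem~\ref{generic}(c), and let $U\subseteq V$ be
dense and open. Choose $f_1,\ldots,f_n$ vanishing on $V$, with
independent differentials at its generic point. Choose $g$ so that
$f_1=\cdots=f_n=0$, $g\ne0$ defines a dense open subset of $U$. We call
$P=(f_1,\ldots,f_n,g)$ a \textbf{system for $U$}.

\begin{proposition}\label{key}
Let $P$ be a system for $U$ and $E_0\in\mathcal E$. Then $P$ lies in a
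ball $\cB$ such that $E_0$ is in the closure of $W(\cB)$.
\end{proposition}
\begin{proof}
Let $(x,y)$ be a generic point of $V$ over $K$, in an algebraically
closed field, and let $X$ be the $\Q$-span of the $x_i$. By additive
freeness, $E_0$ extends to a homomorphism on $K\oplus X$ that sends $x_i$
to $y_i$. By rotundity, $K$ is strong. So by Theorem~\ref{chev}, we may
assume that $(x,y)$ has coordinates in $K'=\LC(k')$ and that $y=E'x$ for
an analytic exponential $E'$ extending $E_0$.

We have $g(x,y)\ne0$. Also $J(x,y)\ne0$. For otherwise there would be a
nonzero tangent vector to $V$ at $(x,y)$ annihilated by all $\theta_i$,
contrary to Lemma~\ref{forms} and $\dim V=n$. Hence there is $c$ such
that $(x,y)$ is a $(c,N)$-zero of $P$ for every $N$. Fix $N$ and $M$ as
in (H1) and (H2), and let $\cB$ be the ball around $P$ given by $M$.

Choose a basis $u_1,\ldots,u_n$ of $X$ such that every $x_i$ is a
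$\Z$-linear combination of the $u_j$, and such that, for some $q\le s$,
\[\{u\in X\mid u^\sharp\in\m'\}=\sum_{j\le q}\Q u_j\,,\qquad
\{u\in X\mid u^\sharp\in\cO'\}=\sum_{j\le s}\Q u_j\,.\]
Put $\omega_j=E'(u_j^\sharp)$. Then $\omega_j=\exp u_j^\sharp$ for
$j\le q$, and $\omega_j$ is a unit for $j\le s$. The point $(x,y)$ is
obtained from the pairs
\begin{equation}\label{pairs}
(\,u_j^\flat+u_j^\sharp\,,\ E_0(u_j^\flat)\,\omega_j\,)
\end{equation}
by an integer matrix, acting additively on the first entries and
multiplicatively on the second.

Now cut off the series $u_j^\sharp$ for all $j$, and the series
$\omega_j$ for $j>q$, at a large positive exponent. Redefine
$\omega_j=\exp u_j^\sharp$ for $j\le q$, and redefine $(x,y)$ from
(\ref{pairs}). If the exponent is large enough, then the values
$v\omega_j$ are unchanged and $(x,y)$ is still a $(c,N)$-zero of $P$. Let
$R\subseteq k'$ be the $k$-algebra generated by the coefficients of the
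truncated series, and by the inverses of the leading coefficients of the
$\omega_j$, of $g(x,y)$ and of $J(x,y)$. It is finitely generated, and it
contains all coefficients of the $\omega_j^{\pm1}$, $x_i$ and $y_i$. A
$k$-algebra homomorphism $\sigma\colon R\to k$ acts coefficientwise on
series over $R$. It fixes $K$, commutes with $\exp$ and does not lower
values. It preserves the values of the $\omega_j$, of $g(x,y)$ and of
$J(x,y)$. So $(\sigma x,\sigma y)$ is a $(c,N)$-zero of $P$ for
\emph{every} $\sigma$.

Let $D_0\subseteq A$ be any finite-dimensional subspace such that all
$u_j^\flat$ lie in $D_0+\m$. It remains to find $E\in W(\cB)$ that agrees
with $E_0$ on $D_0$. Let $\gamma_1,\ldots,\gamma_p\in k''$ be a $k$-basis
of the span of the coefficients of the $u_j^\sharp$. Let $k_0$ be
generated by the coordinates of these coefficients in this basis, and by
the coefficients of the elements of $D_0$. Take $\sigma$ from
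Lemma~\ref{spec}. For rational $r_j$, a coefficient of
$\sum r_j\sigma u_j^\sharp$ lies in $k_0$ only if the corresponding
coefficient of $\sum r_ju_j^\sharp$ is zero. Consequently, the
$\sigma u_j^\sharp$ with $j>q$ are linearly independent modulo $D_0+\m$,
and those with $j>s$ are linearly independent modulo $D_0+\cO$.

Define a homomorphism on $D_0+\m+\sum_{j>q}\Z\,\sigma u_j^\sharp$ by
using $E_0$ on $D_0+\m$ and sending $\sigma u_j^\sharp$ to
$\sigma\omega_j$. An element of this group that lies in $\cO$ does not
involve the $\sigma u_j^\sharp$ with $j>s$. So its $D_0$-component lies
in $\cO$, and its image is a unit. By Lemma~\ref{prolong}, the
homomorphism extends to some $E\in\mathcal E$. The images of all pairs
(\ref{pairs}) under $\sigma$ lie on the graph of $E$, whence
$E(\sigma x)=\sigma y$. By (H2) and (H1), every exponential sufficiently
close to $E$ solves all systems in $\cB$. That is, $E\in W(\cB)$.
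\end{proof}

\noindent\textbf{Proof of Theorem~\ref{generic}:}\ \
(a) There are only countably many cosets $b(1+\m)$ in $K^\times$. The set
of $E$ whose image meets a given coset is open. It is dense by
Lemma~\ref{prolong}, since we may send any element outside $D_0+\cO$ to
$b$ while keeping $E$ fixed on a finite-dimensional $D_0$. If $b$ is a
unit, we may instead use an element of $k$ outside $D_0+\m$. Thus the set
of $E$ for which $E(\cO)$ meets the coset is also open and dense. As
$E(\m)=1+\m$, this proves (a).

(c) The boundaries of the open sets $W(\cB)$ are nowhere dense, and there
are countably many of them. Let $E$ lie on none of them, and let $P$ be a
system for a dense open $U\subseteq V$. By Proposition~\ref{key}, $E$
lies in the closure of $W(\cB)$ for some ball $\cB$ containing $P$. Hence
$E\in W(\cB)$, and $U$ contains a point $(x,Ex)$.

(d) For every $E\in\mathcal E$, the nonsingular zeros of a square system
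of exponential polynomials are isolated. Since $K^n$ is separable, there
are only countably many of them. So $\ecl$ takes countable sets to
countable sets, and (d) follows from (a), (c) and (III).

(b) Let $\ecl_0$ be the closure operator belonging to the partial map
$\exp\colon\m\to K^\times$. It also takes countable sets to countable
sets. Let $a_1,a_2,\ldots$ be a $\Q$-basis of $A$. The set of all
$b\in K^m$ with $b_m\in\ecl_0(A\cup\{b_1,\ldots,b_{m-1}\})$ is a
countable union of projections of Borel sets, and its sections in the
last variable are countable. By the Kuratowski--Ulam theorem, it is
meagre. The map $E\mapsto(Ea_1,\ldots,Ea_m)$ is continuous. It is also
open, since we may multiply $E$ by $\exp\circ\psi$ for any $\Q$-linear
$\psi\colon K\to\m$ vanishing on $\m$. So for all $E$ outside a meagre
set, the $Ea_i$ are $\ecl_0$-independent over $A$. Fix such an $E$.

Let $\Delta$ be the set of all derivations of $K$ with
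$\partial\exp x=\exp x\cdot\partial x$ on $\m$. It contains $d/dt$, so
its field of constants lies in $k$. Let $X\subseteq K$ be a
finite-dimensional subspace. Choose a basis of $X\cap\m$, and extend it
by $x_1,\ldots,x_r$ to a basis of $X$. Let $Z$ consist of this basis and
its image under $E$. Write
\[x_i=\sum_{j\le m}q_{ij}a_j+\varepsilon_i\,,\qquad
q_{ij}\in\Q,\ \varepsilon_i\in\m .\]
The matrix $(q_{ij})$ has rank $r$. By (I), there are
$\partial_1,\ldots,\partial_m\in\Delta$ vanishing on $A$ such that
$(\partial_jEa_l/Ea_l)_{j,l\le m}$ is the identity matrix. Then
\[\partial_jEx_i/Ex_i-\partial_jx_i=q_{ij}\,,\]
so $\rk_\Delta Z\ge r$. The basis of $X\cap\m$ is linearly independent
modulo $k$. Hence (\ref{ax}) gives
$\td(Z/\Q)\ge\dim(X\cap\m)+r=\dim X$, which is (b). \qed

\begin{remark}\label{limits}
If $E(\cO)=\cO^\times$, then $v\circ E$ embeds $K/(\cO+\ker E)$ in the
value group $\Q$. This is what remains of the isomorphism between $K/\cO$
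and the value group on which [K--K--S] is based. As $K/\cO$ has infinite
dimension, $\ker E$ has infinite rank. So the fields of
Theorem~\ref{generic} are not isomorphic to Zilber's, whose kernel is
cyclic. We do not know whether Zilber's field of cardinality continuum is
complete for some valuation that makes its exponential analytic. Nor do
we know whether (d) holds for every $E$ satisfying (a). Finally, the
proof of (c) uses the freedom to choose the exponential outside $\m$, and
therefore says nothing about the solvability of exponential equations in
$\C$.
\end{remark}

\begin{thebibliography}{D--M--M}
\bibitem[A]{A} J.~Ax, \emph{On Schanuel's conjectures}, Ann.\ of Math.\
\textbf{93} (1971), 252--268.
\bibitem[B--K]{BK} M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps,
variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018),
493--549.
\bibitem[DT]{DT} A.~Dmitrieva, \emph{Generic functions and
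quasiminimality}, preprint (2025).
\bibitem[D--M--M]{DMM} L.~van den Dries, A.~Macintyre and D.~Marker,
\emph{Logarithmic-exponential power series}, J.~London Math.\ Soc.\
\textbf{56} (1997), 417--434.
\bibitem[E--V]{EV} S.~Eterovi\'c and F.~Vermeulen, \emph{Hensel
minimality, $p$-adic exponentiation and Tate uniformization},
arXiv:2602.16433.
\bibitem[G--K]{GK} F.~Gallinaro and J.~Kirby, \emph{Quasiminimality of
complex powers}, Forum Math.\ Sigma \textbf{12} (2024).
\bibitem[H]{H} H.~Hirai, \emph{Computing the degree of determinants via
discrete convex optimization on Euclidean buildings}, arXiv:1805.11245.
\bibitem[K1]{K1} J.~Kirby, \emph{Exponential algebraicity in exponential
fields}, Bull.\ London Math.\ Soc.\ \textbf{42} (2010), 879--890.
\bibitem[K2]{K2} J.~Kirby, \emph{Blurred complex exponentiation}, Selecta
Math.\ \textbf{25} (2019); arXiv:1705.04574.
\bibitem[K--K--S]{KKS} F.-V.~Kuhlmann, S.~Kuhlmann and S.~Shelah,
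\emph{Exponentiation in power series fields}, Proc.\ Amer.\ Math.\ Soc.\
\textbf{125} (1997), 3177--3183.
\bibitem[K--S]{KS} S.~Kuhlmann and S.~Shelah, \emph{$\kappa$-bounded
exponential-logarithmic power series fields}, Ann.\ Pure Appl.\ Logic
\textbf{136} (2005), 284--296.
\bibitem[R]{R} J.-P.~Ressayre, \emph{Integer parts of real closed
exponential fields}, in: Arithmetic, Proof Theory and Computational
Complexity, Oxford Univ.\ Press (1993), 278--288.
\bibitem[Z]{Z} B.~Zilber, \emph{Pseudo-exponentiation on algebraically
closed fields of characteristic zero}, Ann.\ Pure Appl.\ Logic
\textbf{132} (2005), 67--95.
\end{thebibliography}
\end{document}
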